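\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title{{\Large{\bf Large points on hyperelliptic curves}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The height of a rational point on a hyperelliptic curve is conjecturally
bounded by a power of the size of the equation. In genus~$g$, a heuristic
of Stoll predicts the exponent $(4g+5)/(2g-2)$ outside special families,
whose existence was left open. We construct such families in every genus.
For $g\ge4$ they are defined over~$\Q$ and reach the exponent~$4$; for
$g=2,3$ they are defined over explicit number fields. We also show that
the exponent~$4$ is optimal among linear pencils when $g\ge7$.
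\end{abstract}

\section{Large points and exceptional families}

The \emph{size} of a hyperelliptic curve
\[ y^2=F(X,Z)=\sum_{j=0}^{d}f_jX^jZ^{d-j},\qquad d=2g+2,\quad g\ge2, \]
with $F\in\Z[X,Z]$ squarefree, and the \emph{height} of a rational
point~$P$ on it, written with coprime integers $X$ and~$Z$, are
\[ N(F):=\max_j|f_j|,\qquad H(P):=\max(|X|,|Z|). \]
Over a number field, we use the absolute Weil heights of
$(1:f_0:\dots:f_d)$ and of $(X:Z)$ instead. An explicit bound
$H(P)\ll N(F)^\kappa$ would make Faltings' theorem effective for these
curves, and $\kappa$ would govern the length of the search for their
points.

The expected value of~$\kappa$ was studied by Stoll~\cite{Stoll}. A counting
heuristic led him to predict that, generically,
\begin{equation}\label{eq:stoll}
H(P)\ll N(F)^{e_g+\varepsilon},\qquad e_g=2+\frac{9}{2(g-1)}.
\end{equation}
In genus~2, where $e_2=13/2$, he conjectured that~\eqref{eq:stoll} holds
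for all $F$ outside a proper Zariski closed set depending
on~$\varepsilon$, and that some larger exponent holds for all~$F$
\cite[Conjectures~2 and~3]{Stoll}. The exceptional set is there because
he expected infinite families of curves with larger points, at least over
large enough number fields. This is what happens for integral points on
elliptic curves, where an example of Elkies has exponent~12 while the
heuristic gives~10 (see~\cite[\S5]{Stoll}).

To locate such families, Stoll considered forms $F$ that are linear in a
parameter $(t:u)$, together with identities
\begin{equation}\label{eq:pencil}
F(a,b)=q^2r,\qquad \deg a=\deg b=m,\quad \deg r\le3,
\end{equation}
between binary forms in $t$ and~$u$. These lead to points with
$H(P)\gg N(F)^m$. In genus~2, a count of parameters suggests solutions up
to $m=9$. Stoll left open whether such families are present over~$\Q$, and
whether accidental solutions with larger~$m$ occur. We know of no earlier
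family, in any genus, whose exponent exceeds~$e_g$. The closest
construction known to us is that of Bugeaud and Dujella~\cite{BD}, which
gives binary forms of any degree with the value $\pm1$ at a point of height
about~$N(F)^2$.

Our main result confirms Stoll's expectation in every genus.

\begin{theorem}\label{thm:main}
For every $g\ge2$, there are a number field~$K$, an exponent $\kappa>e_g$
and a sequence of curves $y^2=F_n(X,Z)$ of genus~$g$ over~$K$, with
$K$-rational points~$P_n$, such that
\[ H(P_n)\asymp N(F_n)^\kappa,\qquad N(F_n)\to\infty. \]
More precisely,
\begin{enumerate}
\item if $g\ge4$, one can take $K=\Q$, $F_n\in\Z[X,Z]$ and $\kappa=4$;
\item if $g=3$, one can take $K=\Q(\sqrt{-3})$ and $\kappa=9/2$;
\item if $g=2$, one can take $K$ of degree at most~$10$ and $\kappa=17/2$.
\end{enumerate}
\end{theorem}

Here and below, implied constants may depend on the family, but not on the
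member of the family. Since $e_g\to2$, the largest points over~$\Q$ in large
genus have at least about twice as many digits as the generic prediction
allows. For $g=2,3$ we have not been able to exceed~$e_g$ over~$\Q$. In
genus~2 we reach it exactly, with an explicit family of exponent~$13/2$
(Proposition~\ref{prop:Q}).

The question of accidental solutions has a negative answer.

\begin{theorem}\label{thm:upper}
Let $F=uA(X,Z)+tB(X,Z)$ be a pencil of complex forms of degree $2g+2\ge6$
whose general member is squarefree. If~\eqref{eq:pencil} holds with $a$
and~$b$ coprime, then
\[ m\le4+\frac5{g-1}. \]
In particular $m\le9$ in genus~$2$. For $g\ge7$, the largest possible value
of~$m$ is exactly~$4$, and it is attained over~$\Q$.
\end{theorem}

Finally, in large genus the exceptional set has more than half the
dimension of the space of forms.

\begin{theorem}\label{thm:dim}
Let $g\ge2$ and $\kappa<3$. Let $\mathcal E$ be a Zariski closed subset of
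the $(2g+3)$-dimensional space of forms, such that $H(P)\ll N(F)^\kappa$
for all squarefree $F\in\Z[X,Z]$ outside~$\mathcal E$ and all rational
points~$P$. Then $\dim\mathcal E\ge g+2$.
\end{theorem}

This applies to~\eqref{eq:stoll} for $g\ge6$ and $\varepsilon<1/10$.
Table~\ref{tab} collects the exponents.

\begin{table}[ht]
\centerline{\begin{tabular}{lcccccc}
\hline\\[-2.2ex]
genus&2&3&4&5&6&$\ge7$\\
\hline\\[-2.2ex]
generic exponent $e_g$&6.5&4.25&3.5&3.125&2.9&$\le2.75$\\
exponent in Theorem~\ref{thm:main}&8.5&4.5&4&4&4&4\\
bound for linear pencils&9&6&5&5&5&4\\
\hline
\end{tabular}}
\caption{Exponents of large points}\label{tab}
\end{table}

The proofs for general~$g$ are given in Section~\ref{sec:general}. They
read~\eqref{eq:pencil} as a statement on the fixed points of a composition
of two rational functions. Exchanging the two functions turns the search
for one point on a curve of genus~$g$ into a search for points on a curve
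of genus~1 that does not depend on~$g$. The families of genus~2 and~3 are
quadratic in the parameter, and are described in Section~\ref{sec:low}.

\section{General bounds from compositions of rational functions}
\label{sec:general}

Throughout this section, $A,B$ are forms of degree~$d$ in $(X,Z)$, and
$a,b$ are coprime forms of degree~$m$ in $(t,u)$. We set
\[ \phi=\frac ab,\qquad \psi=-\frac AB,\qquad
   \Phi(t,u)=uA(a,b)+tB(a,b), \]
and write $x=X/Z$, $a(t)=a(t,1)$, and so on. The form~$\Phi$ has degree
$dm+1$. When $A$ and~$B$ are coprime, its zeros are the fixed points of
$\psi\circ\phi$, with their multiplicities. In that case the member $A+tB$
of the pencil is squarefree unless $t$ is a critical value of~$\psi$.

We rely on two classical results and on one observation.

\begin{proposition}[Heights in a Family]\cite[Thm.~B.2.5]{HS}
\label{prop:heights}
Let $K$ be a number field, let $F_t\in K[t][X,Z]$ have degree $h\ge1$
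in~$t$ and let $x\in K(t)$ have degree~$m$. As $|t|\to\infty$ in~$\Z$,
\[ N(F_t)\asymp|t|^h,\qquad H(x(t))\asymp|t|^m. \]
\end{proposition}

Thus we obtain the exponent $m/h$ as soon as $F_t$ is squarefree for one
value of~$t$, hence for all but finitely many, and $F_t(x(t),1)$ is a square
in~$K$ for infinitely many integers~$t$.

\begin{proposition}[Fatou]\cite[\S10]{Milnor}\label{prop:fatou}
Let $R\in\C(t)$ have degree at least~$2$. A fixed point of~$R$ of
multiplicity $\mu\ge2$ has $\mu-1$ attracting basins. Each of them is
mapped into itself, contains a critical point, and contains no fixed point.
The basins of all the multiple fixed points are pairwise disjoint.
\end{proposition}

In particular, the sum of $\mu-1$ over all fixed points is at most the
number of critical values of~$R$ that are not fixed.

\begin{proposition}[Reciprocity]\label{prop:recip}
Assume that $A$ and~$B$ are coprime and that $dm\ge2$. Then $\phi$ maps the
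zeros of~$\Phi$ bijectively onto those of
\[ \Psi(X,Z)=Z\,a(-A,B)-X\,b(-A,B), \]
and preserves their multiplicities.
\end{proposition}

\begin{proof}
The graphs $uA+tB=0$ of~$\psi$ and $Za-Xb=0$ of~$\phi$ are distinct smooth
irreducible curves in $\PP^1\times\PP^1$. The form~$\Phi$ is the equation
of the first restricted to the second, and $\Psi$ is the equation of the
second restricted to the first. Both therefore record the intersection
points of the two curves, with their intersection multiplicities.
\end{proof}

\subsection{Motivating example: exponent 3}

For $\phi(t)=t^3$, we look for a square of the form $A(t^3)+tB(t^3)$. Given
$U,V\in\Z[x]$, put
\[ A=4U(U^3-xV^3),\qquad B=V(8U^3+xV^3). \]
Expanding shows that
\begin{equation}\label{eq:cube}
A+tB=(2U^2+2tUV-t^2V^2)^2\qquad\text{at } x=t^3.
\end{equation}
Call $(U,V)$ \emph{admissible} if $\deg U=\lceil g/2\rceil$,
$\deg V=\lfloor g/2\rfloor$ and $U$ is coprime to~$xV$. Then $A$ and~$B$
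are coprime, and the larger of their degrees is $2g+1$ or $2g+2$. For all
but finitely many integers~$t$, the curve $y^2=A+tB$ therefore has
genus~$g$. It has size $O(|t|)$ and, by~\eqref{eq:cube}, a point of
height~$|t|^3$.

This is enough to prove Theorem~\ref{thm:dim}. For an admissible pair,
$A+tB$ lies in~$\mathcal E$ for all large integers~$t$. As $\mathcal E$ is
closed, it contains the whole line, and in particular~$A$. Admissible pairs
are Zariski dense in the $(g+2)$-dimensional space of pairs of at most the
given degrees. It remains to see that the differential of $(U,V)\mapsto A$
is injective at an admissible pair. A vector $(\dot U,\dot V)$ in its kernel
satisfies
\[ (4U^3-xV^3)\,\dot U=3xUV^2\,\dot V. \]
Since $4U^3-xV^3$ is coprime to $xUV^2$, the latter divides~$\dot U$.
Comparing degrees gives $\dot U=0$, and then $\dot V=0$.

\subsection{Exponent 4}\label{sec:four}

We now take
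\[ a=2t^3u-2tu^3+4u^4,\qquad b=t(t^2-u^2)(t-2u). \]
These forms are squarefree and coprime. At the roots
$t_1,\dots,t_4=-1,0,1,2$ of~$b$, we have $a(t_i)=w_i^2$ with
$w_1=w_2=w_3=2$ and $w_4=4$.

No nonzero form in the pencil spanned by $a$ and~$b$ is a square over~$\C$.
This is clear for~$b$. If $a-xb=p^2$ with $\deg p\le2$, then
$p(t_i)=\pm w_i$, and the relation $p(-1)-3p(0)+3p(1)-p(2)=0$ fails
modulo~4.

\begin{proposition}\label{prop:degree}
For every $d\ge1$, the curve $E:\ w^2=a(t)-xb(t)$ of genus~$1$ over $\Q(x)$
has a point whose $t$-coordinate $\psi\in\Q(x)$ has degree~$d$.
\end{proposition}

\begin{proof}
The computation is that of a height in a Mordell--Weil
lattice~\cite{Shioda}. We substitute $x=(z_1/z_0)^2$ and consider the double
cover of $\PP^1\times\PP^1$ given by
\[ S:\quad w^2=z_0^2\,a(t,u)-z_1^2\,b(t,u). \]
Its branch curve is smooth, because $a$ and~$b$ are squarefree and coprime.
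Let $\mathcal F$ and $\mathcal T$ be the classes of the fibres of the
projections of~$S$ to the $z$-line and to the $t$-line. Then
$\mathcal F^2=\mathcal T^2=0$ and $\mathcal F\cdot\mathcal T=2$. The branch
curve has bidegree $(2,4)$, so the canonical class is $-\mathcal F$. By
adjunction, every section of the first projection has
self-intersection~$-1$. All fibres of that projection are reduced and
irreducible, since the pencil contains no square.

The points $(t_i,w_i)$ of~$E$ give four disjoint sections~$R_i$, with
$R_i\cdot\mathcal T=0$. By Lagrange's theorem, we can write
$2d+1=n_1^2+\dots+n_4^2$. Then $n_1+\dots+n_4=2j+1$ is odd, and the class
\[ D=n_1R_1+\dots+n_4R_4-j\,\mathcal T \]
satisfies $D\cdot\mathcal F=1$, $D\cdot\mathcal T=0$ and $D^2=-(2d+1)$. On
the generic fibre, $D$ is represented by a divisor of degree~1 on~$E$
defined over~$\Q(x)$. By the Riemann--Roch theorem, this divisor is
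equivalent to a point of $E(\Q(x))$. Let $\psi$ be the $t$-coordinate of
this point and $R$ the corresponding section of~$S$.

The class $R-D$ is vertical and the fibres are irreducible, so $R$ is
numerically equivalent to $D+k\mathcal F$ for some~$k$. From
$-1=R^2=-(2d+1)+2k$ we get $k=d$. Hence $R\cdot\mathcal T=2d$. This number is
the degree of $\psi(z^2)$, so that $\deg\psi=d$.
\end{proof}

Take $d=2g+2$, and write $\psi=-A/B$ with $A,B\in\Z[X,Z]$ coprime of
degree~$d$. If $(\psi,w)$ is the point just found, then
\[ \Psi(x,1)=B^4\bigl(a(\psi)-xb(\psi)\bigr)=(B^2w)^2. \]
So all finite zeros of~$\Psi$ have even multiplicity. As $\Psi$ has odd
degree $4d+1$, its zero at infinity has odd multiplicity. By
Proposition~\ref{prop:recip}, the form~$\Phi$ has exactly one zero of odd
multiplicity, and this zero is a pole~$t_i$ of~$\phi$. Therefore
\begin{equation}\label{eq:four}
\Phi(t,1)=c\,(t-t_i)\,q(t)^2,\qquad c\in\Z\setminus\{0\},\quad q\in\Q[t].
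\end{equation}
This is a square whenever $t=t_i+cn^2$ with $n\in\Z$. By
Proposition~\ref{prop:heights}, the curves $y^2=A+tB$ and their points with
$x=a(t)/b(t)$ have exponent~4. Since $e_g<4$ for $g\ge4$, part~1 of
Theorem~\ref{thm:main} follows.

\subsection{Upper bound for pencils}

The idea of counting solutions by means of Fatou's theorems on critical
points was used by Khavinson and \'Swi\c{a}tek~\cite{KS} for harmonic
polynomials. Here it is efficient because $\psi\circ\phi$ has few critical
values compared with its degree.

\begin{proposition}\label{prop:zeros}
Let $d,m\ge2$ and assume that the general member of the pencil $uA+tB$ is
squarefree. Then $\Phi$ is nonzero and has at least $(d-2)(m-2)+1$ distinct
zeros in $\PP^1(\C)$.
\end{proposition}

\begin{proof}
Call \emph{excess} of a nonzero form its degree minus the number of its
distinct zeros. We have to show that $\Phi$ has excess at most $2d+2m-4$.

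The form $G=\gcd(A,B)$ is squarefree. Let $e$ be its degree and
$\mathcal V$ its set of zeros, and write $\Phi=G(a,b)\,\Phi_1$. The
excess~$\rho$ of $G(a,b)$ is the total ramification of~$\phi$
over~$\mathcal V$. Thus $\rho\le2m-2$, and $\phi$ has at most $2m-2-\rho$
critical values outside~$\mathcal V$. If $e=d$, then $\Phi_1$ is a nonzero
linear form and the excess of~$\Phi$ is at most $2m-1$, which suffices.

Otherwise $\psi$ has degree $d-e\ge1$, the map $R=\psi\circ\phi$ has degree
at least~2, and the zeros of~$\Phi_1$ are the fixed points of~$R$. Let $e_0$
be the number of $v\in\mathcal V$ such that $\psi(v)$ is fixed by~$R$. A
common zero~$t$ of $G(a,b)$ and~$\Phi_1$ equals $\psi(v)$ for
$v=\phi(t)\in\mathcal V$, so there are at most $e_0$ of them.

A critical value of~$R$ is either a critical value of~$\psi$, or the image
under~$\psi$ of a critical value of~$\phi$. Discarding those that are fixed,
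Proposition~\ref{prop:fatou} bounds the excess of~$\Phi_1$ by
\[ \bigl(2(d-e)-2\bigr)+(2m-2-\rho)+(e-e_0). \]
Adding $\rho$ and~$e_0$ shows that $\Phi$ has excess at most $2d+2m-4-e$.
\end{proof}

If $\Phi=q^2r$ with $\deg r\le3$, then $\Phi$ has at most
$(dm+1+\deg r)/2\le dm/2+2$ distinct zeros. For $m\ge2$, comparing with
Proposition~\ref{prop:zeros} gives $(d-4)m\le4d-6$. With $d=2g+2$, this is
the inequality of Theorem~\ref{thm:upper}. It forces $m\le4$ when $g\ge7$,
and~\eqref{eq:four} shows that $m=4$ occurs. The proof of
Theorem~\ref{thm:upper} is complete.

\section{Families in low genus}\label{sec:low}

The construction of Section~\ref{sec:four} is valid for $g=2,3$, but then
$4<e_g$. We turn to families that are quadratic in~$t$. Imposing a dihedral
symmetry of order $2(2g+1)$ leaves few enough unknowns for the equations to
be solved exactly. We consider
\begin{equation}\label{eq:dihedral}
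F_t(x,1)=x^{2g+2}+2\alpha t^2x^{2g+1}+\beta tx^{g+1}+2\alpha x+t^2,
\end{equation}
with $\alpha\neq0$, so that $F_0$ is squarefree. For $x=t^2G$ and
$s=t^{2g+1}$, we have
\begin{equation}\label{eq:bracket}
t^{-2}F_t(x,1)=1+2\alpha G+\beta sG^{g+1}+s^2G^{2g+1}(G+2\alpha).
\end{equation}
We look for a rational function~$G$ of~$s$ that makes this a square. If $G$
has degree~$j$, is finite at $s=0$ and is nonzero at $s=\infty$, then $x$
has degree $(2g+1)j+2$ in~$t$. It is convenient to use a coordinate~$\omega$
on the $s$-line defined by
\[ s=\frac{s_1}{s_0},\qquad s_1=\omega-c,\quad s_0=1-c\omega,
   \qquad c^2\neq1. \]

\subsection{The case of genus 3}

\begin{proposition}\label{prop:three}
Let $g=3$, let $\zeta^2+\zeta+1=0$, and put
\[ \alpha=2\zeta,\qquad\beta=2-8\zeta,\qquad c=1-\zeta,\qquad G=\omega. \]
Then~\eqref{eq:bracket} is a square in $\Q(\zeta)(s)$, and $x$ has
degree~$9$.
\end{proposition}

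\begin{proof}
We claim that
\begin{multline*}
s_0^2(1+2\alpha\omega)+\beta s_0s_1\omega^4+s_1^2\omega^7(\omega+2\alpha)\\
=\bigl(1+(3\zeta-1)\omega-2\zeta\omega^2-2\zeta\omega^3
+(3\zeta-1)\omega^4+\omega^5\bigr)^2.
\end{multline*}
Both sides are palindromic of degree~10. On both sides, the coefficients of
$1,\omega,\dots,\omega^5$ are
\[ 1,\quad 6\zeta-2,\quad -8-19\zeta,\quad 12+12\zeta,\quad 6+18\zeta,
\quad -22-38\zeta. \]
The function~$G$ has degree~1, and takes the values $c$ and $1/c$ at $s=0$
and $s=\infty$.
\end{proof}

Proposition~\ref{prop:heights} now gives part~2 of Theorem~\ref{thm:main}.

\subsection{The case of genus 2}

Here we need $G$ of degree~3. Consider the equations
\begin{align}
2\nu L^2+(2\nu^3-5\nu+1)L-\nu(2\nu^2+\nu-2)&=0,\label{eq:E1}\\
(1-\nu)^2L^2+2\nu^2(2\nu^2+3\nu-3)L+\nu^2(2\nu^2+\nu-2)^2&=0.\label{eq:E2}
\end{align}
Their resultant with respect to~$L$ is the product of
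\[ 4\nu^2(2\nu^2+\nu-2)(\nu^2+\nu-1)(\nu^3-2\nu^2-\nu+1) \]
and of the quintic
\[ 2\nu^5-5\nu^4+5\nu^3+5\nu^2-5\nu+1. \]
Let $\nu=-0.96416\ldots$ be the root of the quintic with these digits. The
two equations then have exactly one common root $L=1.77829\ldots$, which
lies in~$\Q(\nu)$. We put $\sigma=1+\nu$, $\delta=1-\nu$,
$\Lambda=\nu^2+(1-2\nu)\sigma L$, and
\begin{gather*}
\ell=\frac{L}{\sigma\delta},\qquad k=\ell\sqrt{\nu(\nu^2+\nu-1)},\qquad
\alpha=\frac{\Lambda\ell}k,\\
c=\frac{\ell-\sigma}k,\qquad\mu=k-c\ell,\qquad
\xi=\alpha-\nu c+(1-2\nu)\mu.
\end{gather*}
These numbers lie in the field $K=\Q(\nu,k)$, of degree at most~10.
Numerically, $\ell\approx25.27$, $k\approx25.23$, $\alpha\approx1.118$ and
$k^2(1-c^2)\approx0.199$. In particular $\alpha\neq0$, $\ell\neq1$ and
$c^2\neq1$.

\begin{proposition}\label{prop:two}
Let $g=2$ and, with the notation above,
\[ G=\frac{\omega p}q,\qquad p=\nu\omega^2+\mu\omega+1,\qquad
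   q=\omega^2+\mu\omega+\nu. \]
There is $\beta\in K$ such that~\eqref{eq:bracket} is a square in $K(s)$,
and $x$ has degree~$17$.
\end{proposition}

\begin{proof}
We first collect relations between the constants. Put $\eta=\xi-\mu\nu$,
$\Delta=\ell^2-k^2$ and $\Theta=(L-1)^2-\nu^2$. The definitions give
\begin{gather*}
\Delta=\sigma L\ell,\qquad k\mu=\ell\sigma-\Delta,\qquad
\alpha k=\nu^2\ell+(1-2\nu)\Delta,\\
k\xi=\nu\sigma+\ell(1-2\nu-\nu^2),\qquad
\delta(k\eta-\ell\delta)=\nu\Theta.
\end{gather*}
Equation~\eqref{eq:E2} says that $\Lambda^2=4\nu^2(\nu^2+\nu-1)\Theta$, that
is, $\alpha^2=4\nu\Theta$. Equation~\eqref{eq:E1} can be written in either
of the forms
\[ \Lambda=2\nu\Theta+2\delta^2\sigma L,\qquad
   \Lambda=2\nu(L-1)(1-\nu-\nu^2-L). \]
These three identities translate respectively into
\begin{align}
\alpha^2&=4\delta(k\eta-\ell\delta),\label{eq:i}\\
\alpha&=2\delta(\ell\eta-k\delta),\label{eq:ii}\\
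\alpha&=2(1-2\nu\ell-k\xi)(\alpha-2\nu k-\ell\xi).\label{eq:iii}
\end{align}
For the last two, multiply by~$k$. In~\eqref{eq:iii}, the first bracket is
$1-\nu-\nu^2-L$ and $k$ times the second is $\nu\ell(L-1)$.

Next, $q-p=\delta(\omega^2-1)$ and $p(\pm1)=(\ell\pm k)(1\mp c)\neq0$. So
$\omega$, $p$ and~$q$ are pairwise coprime, and $G$ has degree~3. Moreover
$q(c)=(\ell-1)(1-c^2)\neq0$ and $G(1/\omega)=1/G(\omega)$. Hence $G$ is
finite at $s=0$ and nonzero at $s=\infty$, and $x$ has degree~17.

After multiplication by $s_0^2q^6$, the right-hand side
of~\eqref{eq:bracket} becomes $W+\beta s_0s_1\omega^3p^3q^3$, where
\[ W=s_0^2q^5(q+2\alpha\omega p)+s_1^2\omega^5p^5(\omega p+2\alpha q). \]
We show that, for a suitable~$\beta$, this is the square of
\[ Y=s_0q^3+s_1\omega^3p^3+\alpha\omega pq\,(s_0q+s_1\omega p)-2p^2q^2M,
\qquad M=\nu\omega^2+\xi\omega+\nu. \]
The Taylor expansion of $\sqrt{1+2\alpha G}$ shows that
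$W\equiv T^2\pmod{\omega^3p^3}$, with
\[ T=s_0q\bigl(q^2+\alpha\omega pq-\tfrac12\alpha^2\omega^2p^2\bigr). \]

\smallskip\noindent\emph{Congruence modulo $p^3$.} We have
\[ Y-T=s_1\omega^3p^3+\tfrac12p^2q
\bigl(\alpha\omega^2(\alpha s_0+2s_1)-4qM\bigr). \]
Since $q\equiv\delta(\omega^2-1)\pmod p$, the congruence
$Y\equiv T\pmod{p^3}$ follows from the identity
\begin{equation}\label{eq:modp}
4\delta(\omega^2-1)M-\alpha\omega^2(\alpha s_0+2s_1)
=4\delta p\,(\omega^2-\eta\omega-\nu).
\end{equation}
The two sides of~\eqref{eq:modp} have the same coefficients of $1$, $\omega$
and~$\omega^4$. They agree at $\omega=\pm1$ because
$\alpha(2\pm\alpha)=4\delta(\ell\pm k)(\eta\mp\delta)$, by~\eqref{eq:i}
and~\eqref{eq:ii}. So they are equal.

\smallskip\noindent\emph{Congruence modulo $\omega^3$.} By the choice of~$M$,
we have $Y+T\equiv\omega^2q\,\Xi\pmod{\omega^3}$, where
\[ \Xi=2\nu\bigl(1-\nu-2\nu^2-c\mu+\alpha(\mu-c)-2\mu\xi-\nu\mu^2\bigr)
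-\alpha c-\tfrac12\alpha^2. \]
The coefficient of~$\omega^2$ in~\eqref{eq:modp} gives
$\alpha^2=2\alpha c+4\delta(\mu\eta-\sigma\delta)$. Substituting this, and
then using $\sigma=\ell-ck$ and $\mu=k-c\ell$, we find
\begin{align*}
-\tfrac12\Xi&=\alpha(c\sigma+\mu)-\nu^2(\sigma+c\mu)
-(1-2\nu)(\sigma^2-\mu^2)\\
&=(1-c^2)\bigl(\alpha k-\nu^2\ell-(1-2\nu)\Delta\bigr)=0.
\end{align*}
Thus $Y\equiv-T\pmod{\omega^3}$.

\smallskip\noindent\emph{The remaining factor.} We now know that
$\omega^3p^3$ divides $Y^2-W$. This polynomial is unchanged by
$f\mapsto\omega^{20}f(1/\omega)$. It is therefore also divisible by~$q^3$,
and
\[ Y^2-W=\omega^3p^3q^3J,\qquad J=J_0(1+\omega^2)+J_1\omega, \]
with $J_0,J_1\in K$. Evaluating at $\omega=\pm1$ gives
\[ J(\pm1)=\pm(1\mp c)^2(y_\pm^2-2\mp4\alpha),\qquad
   y_\pm=2\pm2\alpha-2(\ell\pm k)(2\nu\pm\xi). \]
The polynomial $s_0s_1$ has the same shape as~$J$, and takes the values
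$\pm(1\mp c)^2$ at $\omega=\pm1$. So $J$ is a constant multiple
$\beta s_0s_1$ if and only if $y_+^2-y_-^2=8\alpha$. This last condition is
exactly~\eqref{eq:iii}.
\end{proof}

The exponent of this family is $17/2$, which completes the proof of
Theorem~\ref{thm:main}.

\subsection{Genus 2 over the rationals}

Over~$\Q$, the following family shows that no exponent smaller than $13/2$
can be valid for all curves of genus~2. Its large point is obtained by the
classical method of truncating the Taylor expansion of $\sqrt{F_t}$ at a
known point.

\begin{proposition}\label{prop:Q}
As $t\to\infty$ in~$\Z$, the curve $y^2=F_t(x,1)$ with
\[ F_t(x,1)=(x^3+3tx^2-4)^2+36(x-t)^2(x^4+8x) \]
has genus~$2$ and a rational point~$P_t$ such that
$H(P_t)\asymp N(F_t)^{13/2}$.
\end{proposition}

\begin{proof}
The polynomial $F_0=37x^6+280x^3+16$ is squarefree. Put $s=t^3$, $v=x-t$ and
\[ C=x^3+3tx^2-4+\frac{9t(s+8)}{2(s-1)}\,v^2
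   +\frac{9(7s^2-56s-32)}{8(s-1)^2}\,v^3. \]
We expand in powers of~$v$, using
\begin{align*}
x^3+3tx^2-4&=4(s-1)+9t^2v+6tv^2+v^3,\\
x^4+8x&=t(s+8)+4(s+2)v+6t^2v^2+4tv^3+v^4.
\end{align*}
The terms of degree at most~4 cancel in $F_t-C^2$, and there remains
\[ F_t-C^2=-\frac{27v^5}{64(s-1)^4}\bigl(72t\,D_0(s)+D_1(s)\,v\bigr), \]
where
\begin{align*}
D_0&=(s-1)(s+8)(s^2-20s-8),\\
D_1&=99s^4-2384s^3+8016s^2+11136s+2816.
\end{align*}
Hence $F_t$ is a square at $x=t-72t\,D_0(s)/D_1(s)$. The polynomial~$D_1$
does not vanish at $0$, $1$ or~$-8$, and its remainder modulo the irreducible
polynomial $s^2-20s-8$ is $22464s+8640$. So $x$ has degree~13 in~$t$, and
Proposition~\ref{prop:heights} applies.
\end{proof}

\section{Conclusion}

Exceptional families exist in every genus, and for linear pencils of genus
at least~7 the largest exponent is now known. Our families lie in proper
closed subsets of the space of forms, so they do not contradict Stoll's
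conjectures. They show that the exceptional set cannot be dispensed with,
over~$\Q$ for $g\ge4$ and over suitable number fields for $g=2,3$.

Two questions remain. The first is whether $e_g$ can be exceeded over~$\Q$
in genus~2 and~3. The second is whether families of higher degree in the
parameter can do better than the exponent~4 in large genus. For those,
$\psi$ becomes a correspondence, and Fatou's theorem no longer applies.

\begin{thebibliography}{9}

\bibitem{BD}
Y.~Bugeaud and A.~Dujella.
Root separation for reducible integer polynomials.
\emph{Acta Arith.} 162 (2014), 393--403.

\bibitem{HS}
M.~Hindry and J.~H. Silverman.
\emph{Diophantine Geometry: An Introduction}.
Graduate Texts in Mathematics 201, Springer, 2000.

\bibitem{KS}
D.~Khavinson and G.~\'Swi\c{a}tek.
On the number of zeros of certain harmonic polynomials.
\emph{Proc. Amer. Math. Soc.} 131 (2003), 409--414.

\bibitem{Milnor}
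J.~Milnor.
\emph{Dynamics in One Complex Variable}, third edition.
Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{Shioda}
T.~Shioda.
On the Mordell--Weil lattices.
\emph{Comment. Math. Univ. St. Pauli} 39 (1990), 211--240.

\bibitem{Stoll}
M.~Stoll.
On the average number of rational points on curves of genus~2.
arXiv:0902.4165, 2009.

\end{thebibliography}

\end{document}
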